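\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Deformation classes of Klein actions on ruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Ruled manifold, Klein action, real structure, equivariant deformation.}
\footnotetext{AMS Classification: 14P25, 14J50, 32G05, 57S25.}}

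{\bf Abstract:}

We study actions of compact Lie groups by holomorphic and antiholomorphic maps on projective bundles over curves. Two such actions are deformation equivalent exactly when they are related by an equivariant continuous map of degree one which preserves the first Chern class. The equivariant diffeomorphism type alone determines the deformation class up to duality and complex conjugation. This extends a theorem of Welschinger on real structures, and shows that his theorem requires an orientation hypothesis in exactly one family of cases.

\section*{Introduction}

Let $G$ be a compact Lie group, possibly finite, and let $\kappa:G\to\{\pm1\}$ be a continuous homomorphism. A {\it Klein action} of $G$ on a complex manifold is a smooth action, not necessarily faithful, in which $\gamma\in G$ is holomorphic if $\kappa(\gamma)=1$ and antiholomorphic if $\kappa(\gamma)=-1$. When $\kappa$ is an isomorphism, this is a real structure. The quasi-simplicity problem asks whether, within a complex deformation class, the topology of the action determines its deformation class (see \S\ref{subdef}). For real structures the answer is positive on rational surfaces \cite{DK} and on minimal ruled surfaces \cite{W1}, and negative on some surfaces of general type \cite{KK}. Larger groups were studied by Degtyarev, Itenberg and Kharlamov \cite{DIK} in the case of $K3$ surfaces. Chen \cite{Chen}, extending work of Wilczy\'nski, classified homologically trivial holomorphic actions of cyclic groups on Hirzebruch surfaces up to equivariant diffeomorphism.

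We are concerned with {\it ruled manifolds}, that is, holomorphic $\C P^{n-1}$-bundles over compact connected curves, with $n\geq2$. The main theorem of Welschinger \cite{W2} states that two real ruled manifolds are deformation equivalent as soon as they are equivariantly diffeomorphic and deformation equivalent over $\C$. We prove the following, for every $(G,\kappa)$.

\begin{theo}
Two Klein actions of $G$ on ruled manifolds $X$ and $X'$ of the same dimension are deformation equivalent if and only if there is an equivariant continuous map $f:X\to X'$ of degree one such that $f^*c_1(X')=c_1(X)$.
\end{theo}

Thus the group is arbitrary, and the map need not be invertible. If nothing is assumed about orientations and Chern classes, an equivariant diffeomorphism type contains at most four deformation classes, and four is attained in every dimension $n\geq3$ (theorem \ref{theofour} and proposition \ref{propsharp}). For real structures, we find that the theorem of \cite{W2} holds for orientation preserving diffeomorphisms. For arbitrary diffeomorphisms, it fails precisely when $4$ divides $n$, the degree is $n/2$ and the base has no real point (theorem \ref{theoreal}). Finally, we show that the analogous statement for deformations of bundles with an arbitrary flag manifold as fiber is false (proposition \ref{propflag}).

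The proof in \cite{W2} splits the bundle into summands of rank at most two, which is impossible for a general group. We use instead an idea of Liulevicius \cite{Liu}, who recovered a linear action on a projective space from equivariant line bundles and $K$-theory. We carry it out over a curve on which the group acts, allowing antilinear symmetries. This determines the bundle only stably, and the main additional step is a cancellation theorem (proposition \ref{propcancel}).

The first section contains the preliminaries on ruled manifolds and equivariant bundles. The results are stated in the second, together with the examples showing their limits. The theorems are proved in the third.

\section{Ruled manifolds and Klein bundles}

\subsection{Ruled manifolds}
\label{subruled}

A ruled manifold $p:X\to B$ of dimension $n$ is the bundle $P(E)$ of lines in a holomorphic vector bundle $E$ of rank $n$. We write $g$ for the genus of $B$ and $d\in\Z/n$ for the class of $\deg E$, called the {\it degree} of $X$. The triple $(n,g,d)$ is a complete invariant of complex deformation (see \cite{W2}, proposition 1.2 and theorem 2.1). Primed letters refer to a second ruled manifold $X'$.

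Let $\OO_E(-1)\subset p^*E$ be the tautological bundle. Put $h=c_1(\OO_E(1))$ and $\theta=c_1(T_{X/B})$, and let $\eta\in H^2(X;\Z)$ be the class of a fiber. The ring $H^*(X;\Z)$ is free over $H^*(B;\Z)$ with basis $1,h,\dots,h^{n-1}$, and
\begin{equation}
\label{eqcoh}
\begin{gathered}
\eta^2=0,\qquad h^{n-1}\eta=1,\qquad h^n=-\deg E,\qquad \theta=nh+(\deg E)\eta,\\
c_1(X)=\theta+(2-2g)\eta,\qquad c_1(X)^n=n^n(2-2g).
\end{gathered}
\end{equation}
For $\epsilon,\delta\in\{\pm1\}$, we say that a continuous map $f:X\to X'$ has {\it type} $(\epsilon,\delta)$ if $f^*h'\in\epsilon h+\Z\eta$ and $f^*\eta'=\delta\eta$.

\begin{lemma}
\label{lemmatype}
Suppose that $(n,g)=(n',g')$ and that $f:X\to X'$ has degree $\pm1$. Then $f^*$ is an isomorphism in integral cohomology. If $(n,g)\neq(2,0)$, then $f$ has a type $(\epsilon,\delta)$ and $\deg f=\epsilon^{n-1}\delta$. If moreover $\deg f=1$ and $f^*c_1(X')=c_1(X)$, this type is $(1,1)$.
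\end{lemma}

\begin{pf}
By Poincar\'e duality $f^*$ is split injective, and the groups are free of equal ranks. If $g\geq1$, then $\eta'$ is a product of classes of degree one, and $H^1(X)=p^*H^1(B)$. If $n\geq3$, then $h^2$ and $h\eta$ are independent, so only the multiples of $\eta$ have square zero. In both cases $f^*\eta'\in\Z\eta$, so that $f$ has a type. The rest follows from (\ref{eqcoh}).
\end{pf}

When $(n,g)=(2,0)$, we call $X$ a {\it rational surface}. Then $\theta^2=0$ and $\theta\eta=2$. The primitive classes of square zero are $\pm\eta,\pm\theta$ if $d$ is odd, and $\pm\eta,\pm\theta/2$ if $d$ is even. Those among them whose product with $c_1(X)$ equals $2$ are $\eta$ and, for $d$ even, $\theta/2$.

A {\it $G$-ruled manifold} is a ruled manifold with a Klein action of $G$. It is {\it fibered} if $G$ preserves the ruling, in which case $B$ inherits a Klein action. This is automatic unless $X=\C P^1\times\C P^1$, since the ruling is otherwise unique (\cite{W2}, \S1.1). Let $\gamma\in G$ act on $H^2(X;\Z)$ by $\kappa(\gamma)\gamma^*$. This action fixes $c_1(X)$. Hence $\gamma$ acts trivially if it preserves the ruling, and exchanges $\eta$ with $\theta/2$ otherwise.

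A {\it fibered isomorphism} between fibered $G$-ruled manifolds is an equivariant diffeomorphism which covers an orientation preserving diffeomorphism of the bases and is holomorphic on each fiber. It preserves $\eta$ and $\theta$.

\subsection{Klein bundles}

A {\it Klein bundle} over a compact $G$-manifold $Y$ is a smooth complex vector bundle with a lift of the action, such that $\gamma$ is linear on the fibers if $\kappa(\gamma)=1$ and antilinear otherwise. Over a point, we speak of {\it Klein representations}, and we use the same letter for a representation and for the corresponding product bundle. Duals, tensor products and exterior powers of Klein bundles are Klein bundles. The unit is $\C$, on which $G$ acts through $\kappa$ by conjugation. We write $K_G(Y)$ for the Grothendieck ring of Klein bundles; see \cite{SUX} for a general account.

Invariant Hermitian metrics and connections exist by averaging. In particular exact sequences split, and Klein representations are completely reducible. The endomorphism algebra of an irreducible one is $\R$, $\C$ or $\HH$. Equivariant maps and homotopies can be made smooth (\cite{Bre}, \S VI.4), and we do so without further mention. A {\it finite extension} of $G$ is a compact Lie group mapping onto $G$ with finite kernel, endowed with the pull-back of $\kappa$.

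\begin{lemma}
\label{lemmaline}
Let $q:Z\to Y$ be an equivariant smooth fiber bundle of compact manifolds, with connected and simply connected fibers. A Klein line bundle $M$ on $Z$ which is topologically trivial on each fiber is isomorphic to $q^*L$ for a Klein line bundle $L$ on $Y$.
\end{lemma}

\begin{pf}
Choose an invariant metric on $Z$ and an invariant unitary connection $\nabla$ on $M$. On the fiber $Z_y$ its curvature $\Omega_y$ is exact. Since $b_1(Z_y)=0$, it has a unique coclosed primitive $\alpha_y=\Delta^{-1}d^*\Omega_y$, which depends smoothly on $y$. The connection $\nabla-\alpha_y$ is flat on $Z_y$, so its parallel sections form a line $L_y$. By uniqueness of $\alpha_y$, these lines form a Klein bundle $L$. Evaluation gives $q^*L\cong M$.
\end{pf}

An action on $P(E)$ need not come from an action on $E$, but it does after passing to finite coverings. Let $B_1\to B$ and $\widetilde B\to B_1$ be the unramified coverings with groups $H_1(B;\Z/n)$ and $H_1(B_1;\Z/n)$. They are trivial if $g=0$. Both $\pi_1(B_1)$ and $\pi_1(\widetilde B)$ are characteristic in $\pi_1(B)$. So if $G$ acts on $B$, the pairs formed by an element of $G$ and a lift of its action to $\widetilde B$ make up a finite extension $\widehat G$ of $G$, which also acts on $B_1$.

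\begin{lemma}
\label{lemmalin}
Let $X$ be a fibered $G$-ruled manifold. There are a finite extension of $\widehat G$ and a holomorphic Klein bundle $E$ on $\widetilde B$ for this extension, such that $X\times_B\widetilde B=P(E)$ equivariantly. If $g=0$, we can also assume that $B=P(V)$ for a Klein representation $V$. In that case $E$ is smoothly isomorphic to $\bigoplus_iW_i\otimes\OO_V(i)$ for some Klein representations $W_i$.
\end{lemma}

\begin{pf}
It suffices to lift the action to $\OO_E(1)$, since $E^*=p_*\OO_E(1)$. For a holomorphic line bundle $M$, let $\gamma^\sharp M$ be its pull-back by $\gamma$, conjugated if $\kappa(\gamma)=-1$.

Suppose that $g\geq1$. The degree of $B_1\to B$ is divisible by $n$, so $X_1=X\times_BB_1$ equals $P(E_1)$ with $\det E_1$ trivial. Then $M=\OO_{E_1}(1)$ is an $n$-th root of the Klein bundle $D=\det T_{X_1/B_1}$. For $\gamma\in\widehat G$, the bundle $\gamma^\sharp M$ is another root. It differs from $M$ by an $n$-torsion line bundle coming from $B_1$, and such a bundle becomes trivial on $\widetilde B$. Over $\widetilde B$, the action of $\gamma$ on $D$ therefore lifts to $M$, in exactly $n$ ways. These lifts form the required extension.

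Suppose that $g=0$, and choose $E$ with $M=\OO_E(1)$ very ample. Line bundles on $X$ are determined by $c_1$, so $\gamma^\sharp M\cong M$ for all $\gamma$. Hence $G$ acts on the projective space $\C P^{m-1}$ in which $M$ embeds $X$, through $PGL_m(\C)\rtimes\Z/2$. The pull-back of $SL_m(\C)\rtimes\Z/2$ is a finite extension acting on $M$. The same argument on $B$ gives $V$. Finally, the Harder--Narasimhan filtration of $E$ is invariant and splits smoothly, and its quotient $Q_i$ of slope $i$ equals $H^0(Q_i\otimes\OO_V(-i))\otimes\OO_V(i)$.
\end{pf}

Let $\overline X$ be $X$ with the opposite complex structure and the same action. Let $X^\vee$ be the bundle of hyperplanes in the fibers of $X$, with the induced action. For $n=2$ this is $X$ itself, whether the action is fibered or not. The degrees of $\overline X$ and $X^\vee$ are $d$ and $-d$.

\begin{cor}
\label{corfour}
A fibered $G$-ruled manifold $X$ admits equivariant diffeomorphisms onto $X$, $X^\vee$, $\overline X$ and $\overline X^\vee$, of types $(1,1)$, $(-1,1)$, $(-1,-1)$ and $(1,-1)$ respectively.
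\end{cor}

\begin{pf}
Choose an invariant Hermitian metric on the bundle $E$ of lemma \ref{lemmalin}. The map $\ell\mapsto\ell^\perp$ descends to an equivariant diffeomorphism $\perp:X\to X^\vee$ over the identity of $B$, antiholomorphic on the fibers. The identity $X\to\overline X$ has type $(-1,-1)$, and composing the two gives the last map.
\end{pf}

\subsection{Direct images}

In this paragraph, $q:Z\to Y$ is either the projectivization of a Klein bundle, or the map to a point from a compact K\"ahler manifold with a Klein action. The next lemma is the usual index of a family of Dolbeault operators \cite{At}, \cite{AS}. We recall its construction to show that antilinear symmetries make no difference.

\begin{lemma}
\label{lemmaindex}
There is a $K_G(Y)$-linear map $q_!:K_G(Z)\to K_G(Y)$ with the following property. If $W$ has an invariant holomorphic structure along the fibers and the spaces $H^i(Z_y;W)$ have constant dimensions, then $q_!W$ is the alternating sum of the Klein bundles they form.
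\end{lemma}

\begin{pf}
Choose invariant K\"ahler metrics on the fibers and an invariant unitary connection on $W$. They give elliptic operators
$$D_y=\overline\partial_W+\overline\partial_W^*:\Omega^{0,\mathrm{even}}(Z_y;W)\to\Omega^{0,\mathrm{odd}}(Z_y;W),$$
and $\gamma$ intertwines $D_y$ and $D_{\gamma y}$, linearly or antilinearly according to $\kappa(\gamma)$. By compactness, finitely many fiberwise forms defined on all of $Z$ span the cokernel of every $D_y$. This condition is open, so by the Peter--Weyl theorem we can take them in a finite dimensional invariant complex subspace.

There is thus a Klein bundle $R$ on $Y$ with an equivariant family of maps $r_y:R_y\to\Omega^{0,\mathrm{odd}}(Z_y;W)$ such that all the $D_y+r_y$ are onto. Their kernels form a Klein bundle, and we put $q_!W=[\ker(D+r)]-[R]$. Two choices of $R$ are compared through their direct sum, and two connections through the segment joining them, so $q_!W$ is well defined. The operator attached to $q^*F\otimes W$ is $1\otimes D_y$, which gives linearity. The last property is Hodge theory.
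\end{pf}

When $Y$ is a point, we write $\chi(Z;W)$ for $q_!W$.

If a Klein line bundle $M$ is a subbundle of a Klein bundle $F$ of rank $r$, the Koszul complex of the resulting section of $F\otimes M^{-1}$ is exact. Hence
\begin{equation}
\label{eqkoszul}
\sum_{i=0}^r(-1)^i[\Lambda^iF^*\otimes M^i]=0.
\end{equation}

\begin{lemma}
\label{lemmarigid}
Let $M$ be a Klein line bundle on $Z$. Suppose that $q_!(1)=1$ and $q_!(M^i)=0$ for $1\leq i\leq r-1$. If $F$ is a Klein bundle of rank $r$ on $Y$ and $M$ embeds equivariantly as a subbundle of $q^*F$, then $[F^*]=q_!(M^{-1})$.
\end{lemma}

\begin{pf}
Multiply (\ref{eqkoszul}), written for $q^*F$, by $M^{-1}$ and apply $q_!$.
\end{pf}

\subsection{Cancellation over a curve}

Over general complexes, cancellation theorems for such bundles are known under lower bounds on ranks or multiplicities \cite{BM}. Over a curve no bound is needed.

\begin{prop}
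\label{propcancel}
Let $B$ be a compact connected complex curve with a Klein action of $G$. Two Klein bundles $E,E'$ with the same class in $K_G(B)$ are isomorphic.
\end{prop}

\begin{pf}
Fix an isomorphism $\Psi:E\oplus W\to E'\oplus W$ of Klein bundles. Let $N\subset\ker\kappa$ be the kernel of the action on $B$. Let $I$ be the set of irreducible complex representations of $N$ occurring in $E_x$. It does not depend on $x\in B$. If $a$ is an automorphism of a complex representation $F$ of $N$ and $\rho\in I$, let $\det_\rho a$ be the determinant of $a$ on $\Hom_N(\rho,F)$.

Let $S_x$ be the set of $N$-isomorphisms $\psi:E_x\to E'_x$ such that
$$\textstyle\det_\rho\big(\Psi_x^{-1}\circ(\psi\oplus1)\big)=1\quad\text{for all }\rho\in I.$$
It is a torsor under $\Sigma_x=\prod_{\rho\in I}SL(\Hom_N(\rho,E_x))$. An element of $G$ permutes these determinants and possibly conjugates them. So the $S_x$ form a smooth $G$-equivariant fiber bundle $S\to B$. It suffices to find a continuous equivariant section of $S$, since the resulting isomorphism $E\to E'$ can be smoothed by approximation and averaging.

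{\it First step: the stabilizer $H$ of any point $x$ has a fixed point in $S_x$.} For a Klein representation $F$ of $H$, let $\Det(F)\subset(\C^*)^I$ be the image of $\Aut_H(F)$ under $(\det_\rho)_{\rho\in I}$. By complete reducibility there is an $H$-isomorphism $E_x\to E'_x$. We can correct it by an element of $\Aut_H(E_x)$ so that it lies in $S_x$, provided that
$$\Det(E_x\oplus W_x)\subset\Det(E_x).$$
Now $\Aut_H(F)$ is a product of general linear groups over division algebras, so it is generated by unipotent and diagonal matrices. Hence $\Det(F)$ is generated by the groups $\Det(U)$, where $U$ runs over the irreducible summands of $F$.

Let $U'$ be an irreducible summand of $W_x$. If it contains no $\rho\in I$, then $\Det(U')$ is trivial. Otherwise $\Hom_N(U,U')\neq0$ for some irreducible summand $U$ of $E_x$. Consider the Klein representation $\tau=T_xB$, and put $H_+=H\cap\ker\kappa$. Since $G$ preserves a metric and $B$ is connected, $H/N$ acts faithfully on $\tau$. So $H_+/N$ is a closed subgroup of $U(1)$, and all its characters are powers of $\tau$. Decomposing $\Hom_N(U,U')$ under this group, we find $k\in\Z$ such that $\Hom_{H_+}(U\otimes\tau^k,U')\neq0$. If $H\neq H_+$, then $H/H_+$ acts on this space by an antilinear involution, which has a nonzero fixed vector. By irreducibility, $U'\cong U\otimes\tau^k$ in all cases. As $N$ acts trivially on $\tau$, we get $\Det(U')=\Det(U)$. This proves the inclusion.

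{\it Second step: construction of the section.} By \cite{Ill}, a compact smooth $G$-manifold is a finite $G$-CW complex. The first step defines the section on the $0$-cells of $B$. Extending it over a cell $G/H\times D^k$ amounts to extending, from $\partial D^k$ to $D^k$, a section of the pull-back of $S^H\to B^H$. This last map is a submersion because $H$ is compact, and it is onto by the first step. It is therefore a fiber bundle whose fibers are torsors under the groups $\Sigma_x^H$.

The interior of $D^k$ embeds in $B^H$, so $k\leq2$. If $k=1$, then $H/N$ contains no nontrivial rotation, so it is trivial or generated by an antiholomorphic reflection. Then $\Sigma_x^H$ is a product of groups $SL_m(\C)$, $SL_m(\R)$ and $SL_m(\HH)$, and is connected. If $k=2$, then $H=N$, and $\Sigma_x^H=\Sigma_x$ is simply connected. In both cases the section extends.
\end{pf}

\section{Statements of the results}

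\subsection{Deformation of Klein actions}
\label{subdef}

Let $G$ act on a disk $\Delta\subset\C$ centered at $0$ through $\kappa$, by complex conjugation. A {\it $G$-deformation} is an equivariant proper holomorphic submersion $Y\to\Delta$, where $Y$ is a complex manifold with a Klein action (compare \cite{DIK}). Its fibers over real points carry Klein actions. {\it Deformation equivalence}, written $\sim$, is the equivalence relation generated by equivariant biholomorphisms and by being two such fibers of one $G$-deformation.

\begin{theo}
\label{theomain}
For $G$-ruled manifolds $X$ and $X'$ of the same dimension, the following are equivalent.
\begin{enumerate}
\item $X\sim X'$.
\item There is an equivariant diffeomorphism $X\to X'$ preserving the orientation and the first Chern class.
\item There is an equivariant continuous map $f:X\to X'$ of degree one with $f^*c_1(X')=c_1(X)$.
\end{enumerate}
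The deformations can then be chosen with ruled fibers. If $X$ is not a rational surface, these conditions are also equivalent to the existence of a fibered isomorphism, and a single deformation suffices.
\end{theo}

\begin{theo}
\label{theofour}
Two $G$-ruled manifolds $X$ and $X'$ are equivariantly diffeomorphic if and only if $X'$ is deformation equivalent to one of $X$, $X^\vee$, $\overline X$, $\overline X^\vee$. If $X$ is not a rational surface of odd degree, this holds as soon as $(n,g)=(n',g')$ and there is an equivariant continuous map $X\to X'$ of degree $\pm1$.
\end{theo}

None of the four possibilities can be omitted.

\begin{prop}
\label{propsharp}
For every $(n,g,d)$ with $n\geq3$, there is a ruled manifold $X$ with these invariants and a holomorphic action of $\Z/3$ such that $X$, $X^\vee$, $\overline X$, $\overline X^\vee$ are pairwise inequivalent.
\end{prop}

\begin{pf}
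Take $X=P(L\oplus\OO^{n-1})$, where $\deg L$ is nonzero and congruent to $d$. Let the generator act by $j=e^{2\pi i/3}$ on $L$ and trivially on $\OO^{n-1}$. The only one-dimensional fixed component is $P(L)$. The scalar by which the generator acts on its normal bundle and the degree of this bundle are deformation invariants. With $\nu=-(n-1)\deg L$, they equal $(\overline{j},\nu)$, $(j,-\nu)$, $(j,\nu)$ and $(\overline{j},-\nu)$ for the four manifolds.
\end{pf}

Since $X^\vee$ has degree $-d$ and equals $X$ when $n=2$, we obtain the following answer to the quasi-simplicity problem.

\begin{cor}
Fix $(n,g,d)$. The following property holds if and only if $n=2$ or $2d\neq0$ in $\Z/n$: for every $(G,\kappa)$, any two equivariantly diffeomorphic $G$-ruled manifolds $X,X'$ with these invariants satisfy $X'\sim X$ or $X'\sim\overline X$. \hfill$\square$
\end{cor}

\subsection{Deformation of real structures}

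Call a real ruled manifold {\it exceptional} if $4$ divides $n$, $d=n/2$ and the real part $\R B$ of the base is empty.

\begin{theo}
\label{theoreal}
Let $X$ be a real ruled manifold.
\begin{enumerate}
\item Let $X'$ be a real ruled manifold in the same complex deformation class, and $f:X\to X'$ an equivariant diffeomorphism. If $X$ is not exceptional, or if $f$ preserves the orientation, then $X\sim X'$.
\item If $X$ is exceptional, then $X$ and $X^\vee$ are equivariantly diffeomorphic and lie in the same complex deformation class, but $X\not\sim X^\vee$.
\end{enumerate}
\end{theo}

The simplest exceptional pair consists of the fourfolds $P(\OO(2)\oplus\OO^3)$ and $P(\OO(-2)\oplus\OO^3)$ over the conic without real points. For exceptional manifolds, the diffeomorphisms in theorem 0.1 of \cite{W2}, and the homeomorphisms of quotients in its theorem 2.2, must therefore be required to preserve orientations.

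\subsection{Other fibers}

Let $F$ be a flag manifold. By a real deformation of $F$-bundles we mean a holomorphic $F$-bundle, with a compatible real structure, over a real deformation of curves. For $F=\C P^{n-1}$, the deformations which we construct are of this kind. It is natural to ask whether theorem \ref{theomain} holds in this form for every $F$. It does not.

\begin{prop}
\label{propflag}
Let $F$ be the Grassmannian of Lagrangian subspaces of $\C^6$, and $(B,c_B)$ a real curve of positive genus with $\R B\neq\emptyset$. There are two real structures on $B\times F$ which satisfy condition 3 of theorem \ref{theomain} but are not joined by any chain of real deformations of $F$-bundles. With the fiber $\C P^1\times F$ in place of $F$, there are two such structures which even satisfy condition 2.
\end{prop}

We make no claim about deformations which leave the class of bundles with the given fiber.\medskip

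\begin{pf}
Identify $F$ with $\{J\in Sp(3)\mid J^2=-1\}$, by sending $J$ to $\{v\in\HH^3\mid Jv=vi\}$. Let $x=\diag(1,1,-1)$, and consider the real structures $\sigma_0(J)=-J$ and $\sigma_1(J)=-xJx$. Their Lie algebras of invariant holomorphic vector fields are $\mathfrak{sp}(3)$ and $\mathfrak{sp}(2,1)$. In a real family of $F$-bundles, the signature of the Killing form of this algebra is locally constant on the set of real fibers. Moreover the projection of an $F$-bundle onto a curve of positive genus is unique. So $c_B\times\sigma_0$ and $c_B\times\sigma_1$ cannot be joined.

The involution $\sigma_1$ is free, since a fixed point would exchange the two eigenspaces of $x$. Let $Q=F/\sigma_1$, a manifold of real dimension $12$, and let $L$ be the quaternionic line bundle $(F\times\HH)/(\sigma_1,-1)$ on $Q$. The map $(J,v)\mapsto(J,Jv)$ induces an isomorphism
$$\HH^2\oplus L=(F\times\HH^3)/(\sigma_1,x)\ \longrightarrow\ (F\times\HH^3)/(\sigma_1,-x)=L\oplus L\oplus\HH.$$
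Hence $L$ is stably trivial, and so is $\HH^2\oplus L$. As $Sp/Sp(3)$ is $14$-connected, $\HH^2\oplus L$ is trivial. An isometric trivialization is a map $u:F\to Sp(3)$ with $u(\sigma_1J)=u(J)x$. Then $f(J)=u(J)Ju(J)^{-1}$ satisfies $f\circ\sigma_1=\sigma_0\circ f$. Since $Sp(3)$ is $2$-connected, $f$ induces the identity on $H^2(F;\Z)$. Since $c_1(F)^6\neq0$, it has degree one. So $\mathrm{id}_B\times f$ satisfies condition 3.

For the last assertion, view $\C P^1$ as the sphere of imaginary unit quaternions $y$, with the antipodal real structure, and put $u(y)=\diag(1,1,y)$. The diffeomorphism $(y,J)\mapsto(y,u(y)Ju(y)^{-1})$ conjugates $(-1)\times\sigma_1$ to $(-1)\times\sigma_0$ and induces the identity on $H^2$. The Killing form distinguishes the two structures as before.
\end{pf}

\section{Proofs of the theorems}

\subsection{Fibered isomorphisms}

The first proposition adapts the classical linear interpolation between Dolbeault operators, which is used for real bundles in \cite{BHH} and \cite{BGH}. Here the complex structure of the base varies as well.

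\begin{prop}
\label{propdef}
If there is a fibered isomorphism $\Phi:X\to X'$, then $X$ and $X'$ are fibers over real points of one $G$-deformation, all of whose fibers are ruled.
\end{prop}

\begin{pf}
Let $J_0$ be the complex structure of $X$ and $J_1$ the pull-back of that of $X'$. In local holomorphic trivializations, $\Phi(z,w)=(\varphi(z),a(z)w)$, where $a$ is a smooth map to $PGL_n(\C)$. Hence $T^{0,1}_{J_1}$ is spanned by the vertical fields $\partial_{\overline w_k}$ and by a field
$$\partial_{\overline z}+\xi,\qquad\xi=\mu(z)\partial_z+A(z),$$
where $A(z)$ is a holomorphic vector field on $\C P^{n-1}$ depending smoothly on $z$. Here $\mu$ comes from $\varphi$, and $|\mu|<1$ because $\varphi$ preserves the orientation. Thus $T^{0,1}_{J_1}$ is the graph of a globally defined map $\omega:T^{0,1}_{J_0}\to T^{1,0}_{J_0}$, locally equal to $d\overline z\otimes\xi$. The function $|\mu|$ is well defined on $B$. Choose a disk $\Delta$ of radius $R>1$ with $R\max|\mu|<1$.

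On $X\times\Delta$, consider the distribution spanned at $(x,t)$ by $\partial_{\overline t}$ and the graph of $t\omega$. It is complementary to its conjugate, since $|t\mu|<1$. Its local generators $\partial_{\overline t}$, $\partial_{\overline w_k}$ and $\partial_{\overline z}+t\xi$ commute. By the Newlander--Nirenberg theorem it defines a complex structure, for which $t$ is holomorphic. The fibers over $0$ and $1$ are $X$ and $X'$. Likewise $\partial_{\overline t}$ and $\partial_{\overline z}+t\mu\partial_z$ define a complex structure on $B\times\Delta$, for which $p\times\mathrm{id}$ is a holomorphic submersion with fibers $\C P^{n-1}$.

If $\kappa(\gamma)=1$, then $\gamma_*$ commutes with $\omega$. If $\kappa(\gamma)=-1$, the antilinear map $v\mapsto\overline{\gamma_*v}$ preserves $T^{0,1}_{J_0}$, $T^{1,0}_{J_0}$ and $T^{0,1}_{J_1}$. So it commutes with $\omega$, and sends the graph of $t\omega$ to that of $\overline t\omega$. The diagonal action on $X\times\Delta$ is therefore a Klein action.
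\end{pf}

\begin{prop}
\label{propiso}
Let $X,X'$ be fibered $G$-ruled manifolds with $(n,g)=(n',g')$. If there is an equivariant continuous map $f:X\to X'$ of type $(1,1)$, then there is a fibered isomorphism $X\to X'$. When $g=0$, it can be chosen to cover a biholomorphism of the bases.
\end{prop}

\begin{pf}
We take $f$ smooth. We first reduce to the situation where $X=P(E)$ and $X'=P(E')$ for Klein bundles $E,E'$, and where there is an equivariant orientation preserving diffeomorphism $\varphi:B\to B'$ with
\begin{equation}
\label{eqpull}
f^*p'^*E'\cong p^*\varphi^*E'.
\end{equation}

{\bf First case:} $g\geq1$. Give $X$ an invariant metric. Give $B$ and $B'$ their conformal metrics of constant curvature and area one, which are invariant. For $b\in B$, the restriction of $p'f$ to the fiber $X_b$ lifts to the universal covering of $B'$, a Euclidean or hyperbolic plane. Let $\psi(b)\in B'$ be the image of the center of mass of this lift. It does not depend on the lift. The map $\psi$ is smooth and equivariant, and the geodesics to the centers of mass give an equivariant homotopy from $p'f$ to $\psi p$. Since $f^*\eta'=\eta$, the degree of $\psi$ is one.

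As $B'$ has nonpositive curvature, the harmonic map flow starting at $\psi$ has a unique solution for all time, which converges to a harmonic map $\varphi$ \cite{ES}, \cite{Har}. By uniqueness, the flow is an equivariant homotopy. A harmonic map of degree one between closed hyperbolic surfaces of the same genus is a diffeomorphism \cite{SY}. The same holds for flat tori, where harmonic maps are affine. Hence $\varphi$ is an equivariant orientation preserving diffeomorphism.

Lifting the homotopy from $p'f$ to $\varphi p$ by means of an invariant connection on $X'\to B'$, we can assume that $p'f=\varphi p$. A lift of $\varphi$ to the coverings of lemma \ref{lemmalin} identifies the two groups $\widehat G$, and $f$ lifts equivariantly. We pass to these coverings and to the fiber product of the two extensions of $\widehat G$ given by the lemma. This is harmless, since a fibered isomorphism upstairs commutes with the deck transformations and descends. Now (\ref{eqpull}) is clear.

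{\bf Second case:} $g=0$. By lemma \ref{lemmalin}, after a finite extension of $G$ we have $X=P(E)$, $X'=P(E')$, $B=P(V)$ and $B'=P(V')$. The bundles $f^*p'^*\OO_{V'}(-1)$ and $M=p^*\OO_V(-1)$ have the same Chern class. By lemma \ref{lemmaline}, applied to the map from $X$ to a point, they differ by a one-dimensional Klein representation. Tensoring $V$ with it, we make them isomorphic. Then $M$ embeds in the product bundle $V'$. Since $\chi(X;1)=1$ and $\chi(X;M)=0$, lemma \ref{lemmarigid} gives $V'^*\cong\chi(X;M^{-1})=V^*$.

We obtain an equivariant biholomorphism $\varphi:B\to B'$ such that $p'f$ and $\varphi p$ pull $\OO_{V'}(-1)$ back to isomorphic Klein bundles. As $E'$ is a sum of bundles $W_i\otimes\OO_{V'}(i)$, this implies (\ref{eqpull}).

{\bf End of the proof.} Since $f^*h'\in h+\Z\eta$, lemma \ref{lemmaline} gives a Klein line bundle $L$ on $B$ with $f^*\OO_{E'}(-1)\cong\OO_E(-1)\otimes p^*L$. Replacing $E$ by the smooth Klein bundle $E\otimes L$, we can assume that $L$ is trivial. By (\ref{eqpull}), $\OO_E(-1)$ then embeds in $p^*\varphi^*E'$. The cohomology of projective space gives
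$$p_!\OO_E(1)=[E^*],\qquad p_!(1)=1,\qquad p_!\OO_E(-i)=0\quad(1\leq i\leq n-1).$$
Lemma \ref{lemmarigid} shows that $[E]=[\varphi^*E']$ in $K_G(B)$. By proposition \ref{propcancel}, $E\cong\varphi^*E'$, and the projectivization of this isomorphism is a fibered isomorphism.
\end{pf}

\subsection{When the manifolds are not rational surfaces}

We begin with remarks valid in all cases. In theorem \ref{theomain}, condition 1 implies condition 2, by integrating an invariant lift of the unit vector field on the real diameter of $\Delta$. Condition 2 implies condition 3, and condition 3 forces $g=g'$ by (\ref{eqcoh}). In theorem \ref{theofour}, the four manifolds are equivariantly diffeomorphic by corollary \ref{corfour} (trivially so if $n=2$). Hence any manifold deformation equivalent to one of them is equivariantly diffeomorphic to $X$. In both theorems, it remains to construct the deformations from the map $f$.\medskip

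\begin{pf}[Proof of theorems \ref{theomain} and \ref{theofour} for $(n,g)\neq(2,0)$]
Both actions are fibered. Under condition 3, the map $f$ has type $(1,1)$ by lemma \ref{lemmatype}. Propositions \ref{propiso} and \ref{propdef} give a fibered isomorphism and a deformation. If $f$ only has degree $\pm1$, it still has a type. Composing it with the inverse of one of the diffeomorphisms of corollary \ref{corfour}, we get an equivariant map of type $(1,1)$ from one of $X$, $X^\vee$, $\overline X$, $\overline X^\vee$ to $X'$. The same two propositions apply.
\end{pf}

\subsection{When the manifolds are rational surfaces}

By lemma \ref{lemmatype}, $f^*$ is an equivariant isomorphism on $H^2$, and it preserves the intersection form up to sign. So $d=d'$, and by \S\ref{subruled} an element of $G$ preserves the ruling of $X$ if and only if it preserves that of $X'$.\medskip

\begin{pf}[Proof of theorem \ref{theomain} for rational surfaces]
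By \S\ref{subruled}, either $f$ has type $(1,1)$, or $d$ is even, $f^*\eta'=\theta/2$ and $f^*(\theta'/2)=\eta$.

Suppose that the actions are fibered. In the first alternative, propositions \ref{propiso} and \ref{propdef} apply directly. In the second, the equivariant map $(p,p'f):X\to B\times B'$ has type $(1,1)$ when the product is ruled over $B$. So there is a fibered isomorphism $\Phi:X\to B\times B'$, and $X\sim B\times B'$. The map $f\Phi^{-1}$ has type $(1,1)$ when the product is ruled over $B'$, so $B\times B'\sim X'$.

Suppose now that some $s\in G$ exchanges the rulings. Then both surfaces are $\C P^1\times\C P^1$, and we can choose the ruling $p$ so that $f$ has type $(1,1)$. Let $G_1$ be the subgroup of index two preserving the rulings. Proposition \ref{propiso} gives a $G_1$-equivariant biholomorphism $\varphi:B\to B'$. The maps $(p,ps)$ and $(p',p's)$ are bijections onto $B\times B$ and $B'\times B'$, and their second components are both holomorphic or both antiholomorphic. So there is a biholomorphism $\Phi:X\to X'$ with $p'\Phi=\varphi p$ and $p's\Phi=\varphi ps$. Since $G=G_1\cup G_1s$, we have $p'\gamma\Phi=\varphi p\gamma$ for every $\gamma\in G$. Hence $\gamma\Phi$ and $\Phi\gamma$ have the same compositions with $p'$ and with $p's$, and $\Phi$ is equivariant.
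\end{pf}

\begin{pf}[Proof of theorem \ref{theofour} for rational surfaces]
If the actions are not fibered, the invariant part of $H^2$ is generated by $c_1/2$. So $f^*c_1(X')=\pm c_1(X)$, and $\deg f=1$ because $c_1^2=8$. Theorem \ref{theomain} applies to $X$ or to $\overline X$.

Suppose that the actions are fibered. The map $f^*$ matches the primitive classes of square zero, and corollary \ref{corfour} allows us to change the signs of $\theta$ and $\eta$ independently. After doing so, either theorem \ref{theomain} applies, or $d$ is odd and
$$f^*\eta'=\theta,\qquad f^*\theta'=\eta.$$
In this last case $f$ is a diffeomorphism by hypothesis, and it preserves the orientation. We show that $X\sim X'$. By lemma \ref{lemmalin}, after a finite extension of $G$, we can write $B=P(V)$ and $X=P(E)$ with $\deg E=1$, and likewise for $X'$. For a two-dimensional Klein representation $U$, let $X_U=P(\C\oplus\OO_U(-1))$, ruled over $P(U)$. It is the blow-up of $P(\C\oplus U)$ at the point $P(\C)$.

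{\it First step: there is a fibered isomorphism from $X$ to some $X_U$.} Put $G_+=\ker\kappa$. The complex structure of $X$ and the pull-back of that of $X'$ define two $G_+$-equivariant $\mathrm{Spin}^c$ structures on the oriented manifold $X$. They differ by a $G_+$-equivariant line bundle $\Lambda$, with
$$2c_1(\Lambda)=f^*c_1(X')-c_1(X)=\theta-\eta=2h.$$
Computing the index of the Dirac operator of the second structure in two ways, we get $\chi(X;\Lambda)=\chi(X';1)=1$ as virtual representations of $G_+$. By lemma \ref{lemmaline}, $\Lambda$ and $\OO_E(1)$ differ by a character of $G_+$. So $\xi_0=\chi(X;\OO_E(1))=\chi(B;E^*)$ restricts to a one-dimensional representation of $G_+$. Distinct irreducible Klein representations have no common constituent over $G_+$, again because an antilinear involution of a nonzero space has a nonzero fixed vector. Hence $\xi_0$ is a one-dimensional Klein representation.

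By (\ref{eqkoszul}), we have in $K_G(B)$
\begin{equation}
\label{eqline}
\OO_V(1)=V^*-\det V^*\cdot\OO_V(-1).
\end{equation}
Together with lemma \ref{lemmalin}, this shows that $[E^*]$ is a combination of $1$ and $\OO_V(-1)$ with virtual representations as coefficients. Applying $\chi$, we see that $[E^*]=\xi_0+\xi_1\OO_V(-1)$, where $\xi_1^*=\chi(B;E\otimes\OO_V(-1))$. But $E\otimes\OO_V(-1)\cong E^*\otimes\zeta$, where $\zeta=\det E\otimes\OO_V(-1)$ has degree zero and is thus a one-dimensional representation. So $\xi_1^*=\zeta\xi_0$ is a one-dimensional representation too. Proposition \ref{propcancel} gives $E^*\cong\xi_0\oplus(\xi_1\otimes\OO_V(-1))$. Since $P(E)=P(E^*)$, the claim follows with $U=V\otimes\xi_1\otimes\xi_0^{-1}$.

By symmetry and proposition \ref{propdef}, we can now assume that $X=X_U$ and $X'=X_{U'}$.

{\it Second step: $\det U$ and $\det U'$ are trivial.} The bundle $T=T_{X/B}$ has Chern class $f^*\eta'$. By lemma \ref{lemmaline}, $T^{-1}$ is a twist of $f^*p'^*\OO_{U'}(-1)$ by a one-dimensional representation. So it embeds in a product bundle $V_1$ of rank two, and (\ref{eqkoszul}) gives $T=V_1^*-\det V_1^*\cdot T^{-1}$. We have $p_!(T^{-1})=-1$, and $p_!T$ is the bundle of traceless endomorphisms of $\C\oplus\OO_U(-1)$. Using (\ref{eqline}) for $U$, we get
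$$V_1^*+\det V_1^*=p_!T=1+U^*+(1-\det U^*)\,\OO_U(-1).$$
The classes $1$ and $\OO_U(-1)$ are independent over the ring of virtual Klein representations, as one sees by applying $\chi$. Hence $\det U$ is trivial. The same argument applies to $U'$.

{\it Third step: $U\cong U'$.} Let $M$ and $M'$ be the pull-backs to $X$ and $X'$ of the tautological bundles of $P(\C\oplus U)$ and $P(\C\oplus U')$. As $c_1(M)=-(\theta+\eta)/2$, we have $M\cong f^*M'\otimes\lambda^{-1}$ for a one-dimensional Klein representation $\lambda$. Since $\chi(X;M)=\chi(X;M^2)=0$, lemma \ref{lemmarigid} with $r=3$ gives
$$\C\oplus U'\cong(\C\oplus U)\otimes\lambda.$$
If $\lambda$ is trivial, we are done. Otherwise $\lambda^3$ is trivial, by taking determinants, and $\lambda^{-1}$ is a summand of $U$. Then $U\cong\lambda^{-1}\oplus\lambda$, so the right hand side is again $\C\oplus U$. In both cases $U\cong U'$.
\end{pf}

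\subsection{When the action is a real structure}

Let $X,X'$ be real ruled manifolds of dimension $n$, fibered over the same real curve $(B,c_B)$. The connected surface $B/c_B$ has a cell decomposition with a single $2$-cell, in which its boundary is a subcomplex. Lift it to $B$, and call the two $2$-cells $D$ and $c_B(D)$. Each edge of $\R B$ occurs exactly once in the boundary of $D$.

Consider the bundle over $B$ of projective isomorphisms $X_b\to X'_b$. Its fiber $PGL_n(\C)$ is connected, so any equivariant section over $\R B$ extends equivariantly to the $1$-skeleton. Let $o\in\pi_1(PGL_n(\C))=\Z/n$ be the obstruction to extending it further over $D$. The obstruction over $c_B(D)$ is also $o$, because $c_B$ reverses the orientation and conjugation acts by $-1$ on $\pi_1(PGL_n(\C))$. The sum of the two obstructions is the difference of the degrees. With the appropriate sign convention, we thus have
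$$2o=d'-d.$$
If $o=0$, we extend the section over $D$, and by symmetry over $c_B(D)$. This gives an equivariant map of type $(1,1)$, so that $X\sim X'$ by propositions \ref{propiso} and \ref{propdef}. Passing to hyperplanes, we also get $X^\vee\sim X'^\vee$.

\begin{prop}
\label{propdual}
Let $(X,c_X)$ be a real ruled manifold with $n\geq3$ and $2d=0$. Then $X\sim X^\vee$ if and only if $X$ is not exceptional.
\end{prop}

\begin{pf}
{\bf First case:} $\R B\neq\emptyset$. Over $\R B$, the map $\perp\circ\,c_X:X_b\to X_b^\vee$ is holomorphic and equivariant. Extend it to the $1$-skeleton. Then $2o=-2d=0$. If $o\neq0$, then $n$ is even and $o=n/2$. Let $R_s\in SO(n)$ be the sum of $n/2$ plane rotations of angle $s$. Over an arc inside an edge of $\R B$, the manifold $X$ is a product, and the real structure of the fiber is $w\mapsto\overline w$ or $w\mapsto R_{\pi/2}\overline w$. The loop $(R_s)_{0\leq s\leq\pi}$ in $PGL_n(\C)$ commutes with both. It lifts to a path from $1$ to $-1$ in $SL_n(\C)$, so it represents $n/2$. Composing the section with this loop along the arc makes $o$ vanish. Hence $X\sim X^\vee$.

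{\bf Second case:} $\R B=\emptyset$. Fix $x$ in the interior of $D$. For $e\in\Z$, let
$$X_e=P\big(\OO(e\,x+e\,c_B(x))\oplus\OO^{n-1}\big)$$
with its natural real structure, so that $X_e^\vee=X_{-e}$. The obvious identification of $X_0$ with $X_e$ over the $1$-skeleton has obstruction $e$, and obstructions add under composition. So $X_e\sim X_{e'}$ if $e\equiv e'$ modulo $n$. Moreover, if $e$ is the obstruction of an equivariant identification of $X_0$ with $X$ over the $1$-skeleton, then $X\sim X_e$, $X^\vee\sim X_{-e}$ and $d=2e$.

If $d=0$, then $e\equiv-e$ and $X\sim X^\vee$. Otherwise $2e\equiv n/2$ modulo $n$, so $4$ divides $n$ and $X$ is exceptional. Suppose that $X_e\sim X_{-e}$. Then there is an equivariant diffeomorphism $f:X_e\to X_{-e}$ of type $(1,1)$. By lemma \ref{lemmaline}, $f^*h'=h+a\eta$, where $a$ is the degree of a Klein line bundle on $B$. The zeros of a generic equivariant section of this bundle come in conjugate pairs with equal signs, so $a$ is even. By (\ref{eqcoh}),
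$$2e=h'^n=(h+a\eta)^n=-2e+na.$$
Hence $2e=n(a/2)$ is divisible by $n$, a contradiction.
\end{pf}

\begin{pf}[Proof of theorem \ref{theoreal}]
The second part follows from corollary \ref{corfour} and proposition \ref{propdual}. For the first, note that $c_X$ is an equivariant biholomorphism $X\to\overline X$. By theorem \ref{theofour}, $X'\sim X$ or $X'\sim X^\vee$. In the latter case $2d=0$, since $d'=d$. So if $X$ is not exceptional, then $X^\vee\sim X$, trivially for $n=2$ and by proposition \ref{propdual} for $n\geq3$.

If $X$ is exceptional and $f$ preserves the orientation, then $n$ is even, and by lemma \ref{lemmatype} the type of $f$ is $(1,1)$ or $(-1,-1)$. One of the equivariant maps $f$ and $f\circ c_X$ therefore has type $(1,1)$. Propositions \ref{propiso} and \ref{propdef} give $X\sim X'$.
\end{pf}

\end{document}
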